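\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\nnn}{\mathfrak{n}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Ical}{{\mathcal I}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tria}{\leavevmode\unskip\nobreak\hfill$\lhd$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Potentials as Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson-Lie groups, log-canonical brackets, potentials, tropicalization}

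\begin{abstract}
Alekseev, Berenstein, Hoffman and Li proved that the bracket of the dual Poisson-Lie group $G^*$ of a simply connected semisimple group is weakly log-canonical with respect to the Berenstein-Kazhdan potential. We give a short proof which takes place in a single chart. Up to a Cartan correction, the components of the potential are Hamiltonians for the left and right actions of the Chevalley generators on the Borel subgroup. As a result, all error terms in the bracket of $G^*$ are polynomials in the monomials of the potential.

We deduce the description of the partial tropicalization of $K^*$ as an integrable system on the product of the extended string cone and a torus.
\end{abstract}

\maketitle

\section{Introduction}

Log-canonical Poisson brackets, $\{z_k,z_l\}=\pi_{kl}z_kz_l$ with $\pi_{kl}$ constant, have the following elementary property. For a Laurent polynomial $\varphi$, the function $\{\varphi,z_l\}/z_l$ is a linear combination of the monomials of $\varphi$. So the Hamiltonian vector field of $\varphi$ is small, in logarithmic coordinates, wherever these monomials are small.

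We apply this observation to the theory developed by Alekseev, Berenstein, Hoffman and Li in \cite{ABHL}. They call a bracket \emph{weakly log-canonical} with respect to a potential $\Phi$ if
\[
\{z_k,z_l\}=z_kz_l(\pi_{kl}+f_{kl}),
\]
where the error terms $f_{kl}$ are weakly dominated by $\Phi$. Roughly speaking, the $f_{kl}$ must be small wherever the monomials of $\Phi$ are small; the definition is recalled in Section \ref{sec:pot}.

Consider for instance $G={\rm SL}_2$ with the trace form. The Borel subgroup $B$, its bracket, and the two components of its Berenstein-Kazhdan potential are given by
\[
b=\begin{pmatrix} x & y\\ 0 & x^{-1}\end{pmatrix},\qquad \{x,y\}=-\tfrac12xy,\qquad \varphi=\frac{1}{xy},\qquad \psi=\frac{x}{y}.
\]
For a monomial $f=x^py^q$ one finds
\begin{equation}\label{sl2}
\{\varphi,f\}+\tfrac12(p+q)\varphi f=x^{-1}\frac{\partial f}{\partial y},\qquad
\{f,\psi\}-\tfrac12(p-q)\psi f=x\frac{\partial f}{\partial y}.
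\end{equation}
The vector fields on the right generate left and right multiplication by unipotent matrices, and the error terms in the bracket of $G^*$ are built from these vector fields. We will see that \eqref{sl2} has an analogue for every semisimple group.

Let $G$ be a simply connected semisimple complex Lie group with its standard Poisson structure, and let $N\subset G$ be a maximal unipotent subgroup. Each reduced word for the longest element $w_0$ of the Weyl group gives coordinates on the dual group $G^*$, consisting of generalized minors. Two copies of the Berenstein-Kazhdan potential \cite{BK} give a potential $\Phi_{G^*}$. We give new proofs of the two main results of \cite{ABHL}, which carry the same numbers there.

\begin{theorem}\label{I1}
For every reduced word of $w_0$, the bracket of $G^*$ is weakly log-canonical with respect to $\Phi_{G^*}$ in the corresponding coordinates. More precisely, each error term is a polynomial without constant term in the monomials of $\Phi_{G^*}$.
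\end{theorem}

Let $K^*\subset G^*$ be the dual of the compact form $K\subset G$.

\begin{theorem}\label{I2}
For every reduced word of $w_0$, the partial tropicalization of $K^*$ is the product of the (strict) extended string cone and a compact torus of dimension $\dim N$. Its bracket is constant, and the coordinates of the cone form a completely integrable system.
\end{theorem}

For one chart of ${\rm SL}_n^*$, these results go back to Alekseev and Davydenkova \cite{AD}. The general proof in \cite{ABHL} estimates iterated derivatives of minors in factorization parameters. It relies on the positivity theorem \cite[Theorem 5.8]{BZ} and on the formula \cite[Proposition 4.11]{BZ} for the potential. It needs a different reduced word for each simple root, and it returns to the original chart by means of positive transition maps and the twist map. Building on that work, Alekseev, Hoffman, Lane and Li \cite{AHLL} treated all cluster charts. They point out in their introduction that the role of the potential lacked a conceptual explanation. We know of no other proof for general $G$.

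None of the steps just listed occurs below. We evaluate the $r$-matrix formula twice, on two coordinates and then on a coordinate and a potential, and we take commutators. The facts about minors that we quote from \cite{BFZ,FZ} are used only to make sense of the statement: they show that the minors form a toric chart, and that the potential is positive in it.

The two evaluations have precedents. The first is the known log-canonicity of minors, see Kogan and Zelevinsky \cite{KZ}, and we include the standard argument with extremal weights (compare \cite{BZq}). The second rests on the equivariance property by which Berenstein and Kazhdan define their potential \cite{BK}. It is a semiclassical form of a familiar device in quantum groups, where Chevalley generators are realized through ratios of matrix coefficients \cite{Jo,DN}. In the same spirit, Goncharov and Shen \cite{GS} obtain the generators of the quantum group by quantizing potentials. Our contribution is the observation that these two computations together imply domination. The rank of the bracket in Theorem \ref{I2} was determined in \cite[Section 6]{ABHL2}, and we use the same triangularity idea.

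The paper is organized as follows. In Section \ref{sec:pot} we attach a Lie algebra of vector fields to a potential. In Section \ref{sec:borel} we show that for the Borel subgroup it contains the left and right actions of ${\rm Lie}(N)$. Theorems \ref{I1} and \ref{I2} are proved in Sections \ref{sec:dual} and \ref{sec:trop}.

\section{Potentials and Vector Fields}\label{sec:pot}

In this Section we recall the notion of domination from \cite{ABHL} and make three remarks about Laurent polynomials.

\subsection{Dominated Functions}

A \emph{toric chart} on an irreducible variety over $\Q$ is an isomorphism $(z_1,\dots,z_n)$ of a Zariski open subset with $\G_m^n$. A rational function is \emph{positive} if it equals $p/q$, where $p,q\in\Q[z_1^{\pm1},\dots,z_n^{\pm1}]$ are non-zero and have non-negative coefficients. For any non-zero Laurent polynomial $p=\sum c_{\mathbf a}z^{\mathbf a}$ and $\xi\in\R^n$, put
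\[
\deg_\xi p=\max\{\langle\mathbf a,\xi\rangle \mid c_{\mathbf a}\neq0\}.
\]
The \emph{tropicalization} of a positive function $f=p/q$ is $f^t(\xi)=\deg_\xi p-\deg_\xi q$.

\begin{definition}
A \emph{potential} is a finite set $\Phi$ of positive functions. Its cone is
\[
\Ccal_\Phi=\{\xi\in\R^n\mid\varphi^t(\xi)<0\text{ for all }\varphi\in\Phi\}.
\]
A positive function $f$ is \emph{dominated} by $\Phi$ if $f^t<0$ on $\Ccal_\Phi$. The elements of the ring (without unit) generated by dominated functions are \emph{weakly dominated} by $\Phi$.
\tria
\end{definition}

One gets the same notions by replacing $\Phi$ with the sum of its elements, or by using only integral points $\xi$.

\subsection{The Lie Algebra of a Potential}

From now on, the elements of $\Phi$ are assumed to be Laurent polynomials as well as positive functions. Their coefficients may have either sign.

\begin{definition}
The \emph{monomials of $\Phi$} are the $z^{\mathbf a}$ which occur in some $\varphi\in\Phi$. Let $\Ical_\Phi$ be the $\Q$-span of all non-empty products of monomials of $\Phi$. Write $\partial_k=z_k\,\partial/\partial z_k$, and set
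\[
\Dcal_\Phi=\Big\{\sum_k a_k\partial_k \;\Big|\; a_k\in\Ical_\Phi\Big\}.
\]
Thus a vector field $v$ lies in $\Dcal_\Phi$ if and only if $v(z_k)/z_k\in\Ical_\Phi$ for all $k$.
\tria
\end{definition}

\begin{lemma}\label{laurent}
\begin{itemize}
\item[(a)] Every element of $\Ical_\Phi$ is weakly dominated by $\Phi$.
\item[(b)] $\Dcal_\Phi$ is closed under commutators.
\item[(c)] If a Poisson bracket satisfies $\{z_k,z_l\}=\pi_{kl}z_kz_l$ with $\pi_{kl}\in\Q$, then $\{\varphi,\cdot\}\in\Dcal_\Phi$ for all $\varphi\in\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\varphi=p/q\in\Phi$. The Laurent polynomial ring is a domain, so $\deg_\xi$ is additive on products, and $\varphi q=p$ gives $\deg_\xi\varphi=\varphi^t(\xi)$. Hence every monomial $z^{\mathbf a}$ of $\Phi$ has $\langle\mathbf a,\xi\rangle<0$ on $\Ccal_\Phi$. The same then holds for non-empty products of such monomials.

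(b) Monomials are eigenvectors of $\partial_k$, so $\partial_k\Ical_\Phi\subset\Ical_\Phi$. Since $\Ical_\Phi$ is closed under products, the claim follows from $[a\partial_k,b\partial_l]=a(\partial_kb)\partial_l-b(\partial_la)\partial_k$.

(c) We have $\{\varphi,z_l\}/z_l=\sum_k\pi_{kl}\,\partial_k\varphi\in\Ical_\Phi$.
\end{proof}

\section{Potentials on the Borel Subgroup}\label{sec:borel}

In this Section we describe the bracket, the coordinates and the potential on $B$. We then generalize \eqref{sl2} and deduce Theorem \ref{key}, on which the rest of the paper depends.

\subsection{The Standard Bracket}

We regard $G$ as a split group of rank $r$ over $\Q$, with opposite Borel subgroups $B=HN$ and $B_-=HN_-$ and Weyl group $W$. Let $\nnn$ and $\nnn_-$ be the Lie algebras of $N$ and $N_-$. Denote by $\alpha_i$, $\omega_i$, $s_i$ the simple roots, fundamental weights and simple reflections, by $E_i,H_i,F_i$ the Chevalley generators, and by $(\cdot,\cdot)$ the Killing form. The transpose $x\mapsto x^T$ is the anti-automorphism which fixes $H$ pointwise and exchanges $E_i$ with $F_i$. For each root $\alpha>0$ choose a rational root vector $E_\alpha$, with $E_{\alpha_i}=E_i$. Put $F_\alpha=E_\alpha^T$ and $d_\alpha=(E_\alpha,F_\alpha)^{-1}\in\Q^\times$. Write
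\[
(L_Xf)(x)=\frac{d}{dt}\Big|_{t=0}f(e^{tX}x),\qquad (R_Xf)(x)=\frac{d}{dt}\Big|_{t=0}f(xe^{tX}).
\]
Then $[L_X,L_Y]=-L_{[X,Y]}$, $[R_X,R_Y]=R_{[X,Y]}$ and $[L_X,R_Y]=0$.

A rational function $f$ on $G$ is \emph{homogeneous of degree} $(\gamma,\delta)$ if $f(a_1xa_2)=a_1^\gamma a_2^\delta f(x)$ for all $a_1,a_2\in H$. For $f$ and $g$ of degrees $(\gamma,\delta)$ and $(\gamma',\delta')$, let
\[
c(f,g)=\tfrac12\big((\delta,\delta')-(\gamma,\gamma')\big)\in\Q .
\]
The standard Poisson structure of $G$ is the left translate minus the right translate of the $r$-matrix $\frac12\sum_jX_j\otimes X_j+\sum_{\alpha>0}d_\alpha E_\alpha\otimes F_\alpha$, where $(X_j)$ is an orthonormal basis of the Cartan subalgebra. On homogeneous functions it reads
\begin{equation}\label{bracket}
\{f,g\}=c(f,g)fg+\sum_{\alpha>0}d_\alpha\big(R_{E_\alpha}f\cdot R_{F_\alpha}g-L_{E_\alpha}f\cdot L_{F_\alpha}g\big).
\end{equation}
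The subgroup $B$ is a Poisson subgroup \cite{LW,KZ}, so identities between brackets on $G$ restrict to $B$. For $X\in\nnn$, the vector fields $L_X$ and $R_X$ are tangent to $B$.

\subsection{Coordinates and Potential}\label{setup}

Let $\Delta^{\omega_i}$ be the regular function on $G$ with $\Delta^{\omega_i}(n_-an)=a^{\omega_i}$ for $n_-\in N_-$, $a\in H$, $n\in N$. The \emph{generalized minors} \cite{FZ} are
\[
\Delta_{u\omega_i,v\omega_i}(x)=\Delta^{\omega_i}(\overline u^{\,-1}x\overline v),\qquad u,v\in W,
\]
where $\overline w$ is the product of the lifts $\overline s_i=e^{-E_i}e^{F_i}e^{-E_i}$ along a reduced word of $w$. Such a minor is homogeneous of degree $(u\omega_i,v\omega_i)$ and depends only on this pair of weights.

Fix a reduced word $(i_1,\dots,i_m)$ of $w_0$, where $m=\dim N$. Let $I=\{-r,\dots,-1\}\cup\{1,\dots,m\}$. Put $w_k=s_{i_1}\cdots s_{i_k}$ for $k>0$, and put $w_k=e$, $i_k=-k$ for $k<0$. Define
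\[
z_k=\Delta_{\omega_{i_k},w_k\omega_{i_k}},\qquad k\in I .
\]
Up to their labels and the direction in which the word is read, these are the coordinates of \cite{ABHL}. Since $s_i\omega_j=\omega_j$ for $i\neq j$, every minor $\Delta_{\omega_j,w_k\omega_j}$ with $k\in I$ is one of them. In particular, so is $D_j:=\Delta_{\omega_j,w_0\omega_j}$.

\begin{definition}
Define $i'$ by $\alpha_{i'}=-w_0\alpha_i$, and let
\[
\varphi_i=\frac{L_{E_i}D_i}{D_i}=\frac{\Delta_{s_i\omega_i,w_0\omega_i}}{D_i},\qquad
\psi_i=\frac{R_{E_{i'}}D_i}{D_i}=\frac{\Delta_{\omega_i,w_0s_i\omega_i}}{D_i}.
\]
These rational functions on $G$ have degrees $(-\alpha_i,0)$ and $(0,\alpha_{i'})$. Let $\Phi$ and $\Psi$ be the sets of restrictions to $B$ of the $\varphi_i$ and of the $\psi_i$. The \emph{Berenstein-Kazhdan potential} is $\Phi_{BK}=\Phi\cup\Psi$. As in \cite[Definition 4.15]{ABHL}, the cone $\Ccal_{\Phi_{BK}}\subset\R^I$ is called the \emph{strict extended string cone}.
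\tria
\end{definition}

The statement of Theorem \ref{I1} presupposes that $(z_k)$ is a toric chart and that $\Phi_{BK}$ is positive. This comes from the following standard facts.
\begin{enumerate}
\item[(i)] \cite[Lemma 2.12]{BFZ} The functions $z_k$, $k\in I$, identify a Zariski open subset of $B$ with $\G_m^{I}$.
\item[(ii)] \cite[Theorem 1.12]{FZ} Every minor $\Delta_{\omega_i,w\omega_i}$, $w\in W$, is a ratio of polynomials in the $z_k$ with non-negative integer coefficients.
\item[(iii)] \cite[Theorem 1.17]{FZ} If $l(vs_i)=l(v)+1$, then
\[
\frac{\Delta_{s_i\omega_i,vs_i\omega_i}}{\Delta_{\omega_i,vs_i\omega_i}}-\frac{\Delta_{s_i\omega_i,v\omega_i}}{\Delta_{\omega_i,v\omega_i}}
=\frac{\prod_{j\neq i}\Delta_{\omega_j,v\omega_j}^{-\alpha_i(H_j)}}{\Delta_{\omega_i,v\omega_i}\,\Delta_{\omega_i,vs_i\omega_i}} .
\]
\end{enumerate}
By (i), regular functions on $B$ are Laurent polynomials in the $z_k$, and hence so are $\varphi_i$ and $\psi_i$. By (ii), $\psi_i$ is positive. Finally, sum (iii) over $v=s_{i_1}\cdots s_{i_{k-1}}$ for all $k>0$ with $i_k=i$. The left side telescopes to $\varphi_i$, because $\Delta_{s_i\omega_i,\omega_i}$ vanishes on $B$. So $\varphi_i$ is a sum of Laurent monomials, and it is positive too.

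\subsection{Hamiltonians for the Chevalley Generators}

Put $c_{kl}=c(z_k,z_l)$. Note that $c_{kl}=c_{lk}$ and $c_{kk}=0$.

\begin{lemma}\label{logcan}
For $k<l$ we have $\{z_k,z_l\}=c_{kl}z_kz_l$.
\end{lemma}

\begin{proof}
We show that every term of the sum in \eqref{bracket} vanishes. Each $z_k$ is invariant under $N_-$ on the left and under $\overline w_kN\overline w_k^{\,-1}$ on the right. Let $\alpha>0$. Left invariance gives $L_{F_\alpha}z_l=0$. If $w_k^{-1}\alpha>0$, right invariance gives $R_{E_\alpha}z_k=0$. If $w_k^{-1}\alpha<0$, then also $w_l^{-1}\alpha<0$, because inversion sets increase along a reduced word. In this case $R_{F_\alpha}z_l=0$.
\end{proof}

\begin{lemma}\label{ham}
For every homogeneous function $f$,
\begin{align*}
d_{\alpha_i}L_{E_i}f&=\{\varphi_i,f\}+c(f,\varphi_i)\,\varphi_if,\\
d_{\alpha_{i'}}R_{E_{i'}}f&=\{f,\psi_i\}-c(f,\psi_i)\,\psi_if .
\end{align*}
\end{lemma}

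\begin{proof}
The minor $D_i$ is invariant under $N_-$ on both sides. Since left and right derivatives commute, $R_{F_\alpha}\varphi_i=L_{F_\alpha}\psi_i=0$ for all $\alpha>0$. The same invariance gives
\[
L_{F_\alpha}\varphi_i=\frac{L_{[E_i,F_\alpha]}D_i}{D_i},\qquad
R_{F_\alpha}\psi_i=-\frac{R_{[E_{i'},F_\alpha]}D_i}{D_i}.
\]
Now $[E_j,F_\alpha]$ lies in $\nnn_-$ unless $\alpha=\alpha_j$, when it equals $H_j$. So the only non-zero derivatives among these are
\[
L_{F_i}\varphi_i=\omega_i(H_i)=1,\qquad R_{F_{i'}}\psi_i=-(w_0\omega_i)(H_{i'})=1 .
\]
Substitute $g=\varphi_i$ and $g=\psi_i$ in \eqref{bracket}.
\end{proof}

\begin{theorem}\label{key}
For all $X\in\nnn$, we have $L_X\in\Dcal_\Phi$ and $R_X\in\Dcal_\Psi$ on $B$.
\end{theorem}

\begin{proof}
Take $f=z_k$ in Lemma \ref{ham}, restrict to $B$, and divide by $z_k$. By Lemma \ref{logcan} and Lemma \ref{laurent}(c), the right sides lie in $\Ical_\Phi$ and $\Ical_\Psi$, respectively. This proves the claim for $X=E_1,\dots,E_r$. These elements generate $\nnn$, so Lemma \ref{laurent}(b) finishes the proof.
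\end{proof}

\begin{example}
For $G={\rm SL}_3$ and the word $(1,2,1)$, the coordinates are
\[
(z_{-2},z_{-1},z_1,z_2,z_3)=(\Delta_{12,12},\,\Delta_{1,1},\,\Delta_{1,2},\,\Delta_{12,23},\,\Delta_{1,3}).
\]
We have $\psi_1=M_1$ and $\psi_2=M_2+M_3$, where
\[
M_1=\frac{z_1}{z_3},\qquad M_2=\frac{z_{-1}}{z_1},\qquad M_3=\frac{z_{-2}z_3}{z_1z_2}.
\]
The right action of $\nnn$ is given by
\[
R_{E_1}=M_2\partial_1+(M_2+M_3)\partial_2,\quad R_{E_2}=M_1\partial_3,\quad R_{[E_1,E_2]}=M_1M_2\partial_3-M_1M_3\partial_2 .
\]
\end{example}

\begin{remark}
The technical results \cite[Theorems 4.13 and 4.14]{ABHL} involve a finer notion, which we do not need but can also recover. A positive function is \emph{estimate-dominated} if adding some positive function turns it into a polynomial in the potentials with positive coefficients and no constant term. Such functions form a semiring.

We claim that each monomial $M$ of a potential $\varphi=p/q$ is estimate-dominated. Let $P$ be the Newton polytope of $p$, let $t$ be its number of vertices, and let $h$ be the sum of all monomials with exponent in $tP$. Since $\varphi q=p$, the exponents of $Mq$ lie in $P$, and each exponent $\mathbf a$ of $Mqh$ lies in $(t+1)P$. Write $\mathbf a$ as a combination of the vertices with non-negative coefficients of sum $t+1$. Some vertex $\mathbf v$ has coefficient at least $1$, so $\mathbf a-\mathbf v\in tP$ and $z^{\mathbf a}$ occurs in $ph$. Hence $C\varphi-M=(Cph-Mqh)/(qh)$ is positive for large $C$, as claimed.

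Every minor $\Delta=\Delta_{\omega_i,w\omega_i}$ is a coordinate for some reduced word, and by (ii) all reduced words define the same positive functions. So for $X\in\nnn$, Theorem \ref{key} expresses $L_X\Delta/\Delta$ and $R_X\Delta/\Delta$ as differences of functions estimate-dominated by $\Phi$ and by $\Psi$, respectively.
\end{remark}

\section{The Dual Poisson-Lie Group}\label{sec:dual}

In this Section we write out the bracket of $G^*$ and read off Theorem \ref{I1}.

\subsection{Bracket, Coordinates and Potential}

The dual group is
\[
G^*=\{(b^+,b^-)\in B\times B_-\mid [b^+]_0[b^-]_0=1\},
\]
where $[\,\cdot\,]_0$ is the projection to $H$. For a regular function $f$ on $G$, write $f_1=f(b^+)$ and $f_2=f(b^-)$. The Poisson structure of $G^*$ is minus that of the double $G\times G$; see \cite{LW} and \cite[Section 5.2]{ABHL}. Written out, it is the $r$-matrix formula \eqref{bracket} with one argument in each factor: for $1\le a\le b\le2$ and homogeneous $f,g$,
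\begin{equation}\label{dual}
\{f_a,g_b\}_{G^*}=c(f,g)f_ag_b+\sum_{\alpha>0}d_\alpha\big((R_{E_\alpha}f)_a(R_{F_\alpha}g)_b-(L_{E_\alpha}f)_a(L_{F_\alpha}g)_b\big).
\end{equation}

Let $\tau(x)=(x^T)^{-1}$. This automorphism of $G$ exchanges $B$ with $B_-$, inverts $H$, and exchanges $E_\alpha$ with $-F_\alpha$. On $G^*$ we abbreviate $f(b^+)$ to $f$ and $f(\tau(b^-))$ to $f^\tau$. Then \eqref{dual} becomes
\begin{gather}
\{f,g\}_{G^*}=\{f,g\},\qquad \{f^\tau,g^\tau\}_{G^*}=\{g,f\}^\tau,\label{pure}\\
\{f,g^\tau\}_{G^*}=-c(f,g)fg^\tau+\sum_{\alpha>0}d_\alpha\big(L_{E_\alpha}f\cdot(L_{E_\alpha}g)^\tau-R_{E_\alpha}f\cdot(R_{E_\alpha}g)^\tau\big).\label{mixed}
\end{gather}

The equations of $G^*$ in $B\times B_-$ are $z_k^\tau=z_k$ for $k<0$. So the functions $z_k$ for $k\in I$, together with $z_k^\tau$ for $k>0$, form a toric chart on $G^*$. The potential
\[
\Phi_{G^*}=\{\varphi_i,\ \psi_i,\ \varphi_i^\tau,\ \psi_i^\tau\mid 1\le i\le r\}
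\]
consists of Laurent polynomials which are positive in this chart. Its monomials are the functions $M$ and $M^\tau$, where $M$ runs over the monomials of $\Phi_{BK}$. These are the chart and the potential of \cite[Section 5.3]{ABHL}.

\subsection{Weak Log-Canonicity}

\begin{proof}[Proof of Theorem \ref{I1}]
By \eqref{pure} and Lemma \ref{logcan}, the brackets $\{z_k,z_l\}_{G^*}$ and $\{z_k^\tau,z_l^\tau\}_{G^*}$ are log-canonical. By \eqref{mixed},
\begin{equation}\label{error}
\{z_k,z_l^\tau\}_{G^*}=z_kz_l^\tau(-c_{kl}+f_{kl}),
\end{equation}
where
\[
f_{kl}=\sum_{\alpha>0}d_\alpha\left(\frac{L_{E_\alpha}z_k}{z_k}\Big(\frac{L_{E_\alpha}z_l}{z_l}\Big)^{\!\tau}-\frac{R_{E_\alpha}z_k}{z_k}\Big(\frac{R_{E_\alpha}z_l}{z_l}\Big)^{\!\tau}\right).
\]
By Theorem \ref{key}, each of the four fractions lies in $\Ical_{\Phi_{BK}}$. Hence $f_{kl}\in\Ical_{\Phi_{G^*}}$, and $f_{kl}$ is weakly dominated by Lemma \ref{laurent}(a).
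\end{proof}

\begin{remark}
The same proof works in any toric chart of $B$ with the following properties: the coordinates are restrictions of homogeneous functions on $G$, they are log-canonical, they include the minors $\Delta^{\omega_i}$, and the $\varphi_i,\psi_i$ are positive functions and Laurent polynomials in them.
\end{remark}

\section{Partial Tropicalization of \texorpdfstring{$K^*$}{K*}}\label{sec:trop}

In this Section we work with complex points. We prove Theorem \ref{I2} by writing the bracket in polar coordinates.

\subsection{The Real Form and Its Cone}

The group $K^*$ is the identity component of the fixed locus of the involution $(b^+,b^-)\mapsto(\tau(\overline{b^-}),\tau(\overline{b^+}))$ of $G^*$. In our chart this involution exchanges $z_k$ with $\overline{z_k^\tau}$. On $K^*$ we have $z_k^\tau=\overline{z_k}$ for all $k$, and $z_k>0$ for $k<0$. The real Poisson bracket of $K^*$, extended bilinearly to complex-valued functions, is determined by
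\[
\{f|_{K^*},g|_{K^*}\}_{K^*}=\sqrt{-1}\,\{f,g\}_{G^*}|_{K^*}
\]
for holomorphic $f$ and $g$. Here we follow the normalization of \cite[Section 6.2]{ABHL}.

By definition \cite[Section 6.3]{ABHL}, the partial tropicalization is a product $\Ccal\times\T$. The first factor is the part of $\Ccal_{\Phi_{G^*}}$ where $\xi_k=\xi_k^\tau$ for all $k$. There the inequalities given by $\varphi_i^\tau,\psi_i^\tau$ repeat those given by $\varphi_i,\psi_i$, so $\Ccal=\Ccal_{\Phi_{BK}}$. The second factor is the identity component of the fixed locus of the involution in the compact torus of the chart. It is given by $z_k=1$ for $k<0$ and $z_k=\overline{z_k^\tau}=e^{\sqrt{-1}\nu_k}$ for $k>0$, so $\T=(S^1)^m$.

The cone $\Ccal$ is not empty. Indeed, let $\lambda$ be the linear form on weights with $\lambda(\alpha_i)=1$ for all $i$, and put $\xi_k=\lambda(\omega_{i_k}-w_k\omega_{i_k})$. A monomial of degree $(\gamma,\delta)$ has $\deg_\xi$ equal to $\lambda(\gamma-\delta)$. Therefore $\varphi_i^t(\xi)=\psi_i^t(\xi)=-1$.

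\subsection{The Integrable System}

For $s>0$, introduce coordinates $(\xi,\nu)\in\R^I\times\T$ on a dense open subset of $K^*$ by
\[
z_k=e^{u_k},\qquad u_k=s\xi_k+\sqrt{-1}\,\nu_k,
\]
with $\nu_k=0$ for $k<0$. Let $\{\cdot,\cdot\}_s=s\{\cdot,\cdot\}_{K^*}$. The bracket of the partial tropicalization is obtained from $\{\cdot,\cdot\}_s$ by discarding the error terms. We compute it and show that it is the limit as $s\to\infty$.

\begin{prop}\label{limit}
On $\Ccal\times\T$, the brackets $\{\cdot,\cdot\}_s$ converge as $s\to\infty$ to the constant bracket
\begin{equation}\label{constant}
\{\xi_k,\xi_l\}=\{\nu_k,\nu_l\}=0,\qquad
\{\xi_k,\nu_l\}=\begin{cases}c_{kl},&k<l,\\ 0,&k\ge l.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Let $\varepsilon=\sgn(l-k)$. Lemma \ref{logcan} and formula \eqref{error} give
\[
\{u_k,u_l\}_s=s\sqrt{-1}\,\varepsilon c_{kl},\qquad \{u_k,\overline{u_l}\}_s=s\sqrt{-1}\,(f_{kl}-c_{kl}).
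\]
Add and subtract these equations, and separate real and imaginary parts. The result is
\begin{gather*}
\{\xi_k,\xi_l\}_s=-\frac{1}{2s}\operatorname{Im}f_{kl},\qquad \{\nu_k,\nu_l\}_s=-\frac{s}{2}\operatorname{Im}f_{kl},\\
\{\xi_k,\nu_l\}_s=\frac{1+\varepsilon}{2}\,c_{kl}-\frac12\operatorname{Re}f_{kl}.
\end{gather*}
Discarding $f_{kl}$ gives \eqref{constant}. Since $f_{kl}\in\Ical_{\Phi_{G^*}}$, each of its monomials has modulus $e^{s\langle\mathbf a,\xi\rangle}$ with $\langle\mathbf a,\xi\rangle<0$ on $\Ccal$. So $f_{kl}$ decays exponentially in $s$, uniformly on compact subsets of $\Ccal\times\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I2}]
We have identified the space $\Ccal\times\T$, of dimension $2m+r$, and its bracket. The $m+r$ independent functions $\xi_k$ commute. For complete integrability it remains to show that the bracket has rank $2m$, that is, that the matrix $(\{\xi_k,\nu_l\})$ has rank $m$.

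For $k>0$, let $k^-$ be the largest element of $I$ with $k^-<k$ and $i_{k^-}=i_k$. Write $i=i_k$, and consider $\{\xi_{k^-},\nu_l\}$ for $1\le l\le k$. If $l\le k^-$, it vanishes by \eqref{constant}. If $k^-<l<k$, then $w_{k^-}\omega_i=w_l\omega_i$, and $c_{k^-l}=0$ by $W$-invariance of the form. If $l=k$, then $w_{k^-}\omega_i=w_ks_i\omega_i$, and
\[
c_{k^-k}=\tfrac12\big((s_i\omega_i,\omega_i)-(\omega_i,\omega_i)\big)=-\tfrac12(\alpha_i,\omega_i)\neq0 .
\]
So the submatrix $(\{\xi_{k^-},\nu_l\})_{1\le k,l\le m}$ is triangular and invertible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHL}
A. Alekseev, A. Berenstein, B. Hoffman, Y. Li, \emph{Poisson structures and potentials}, arXiv:1709.09281.

\bibitem{ABHL2}
A. Alekseev, A. Berenstein, B. Hoffman, Y. Li, \emph{Langlands duality and Poisson-Lie duality via cluster theory and tropicalization}, arXiv:1806.04104.

\bibitem{AD}
A. Alekseev, I. Davydenkova, \emph{Inequalities from Poisson brackets}, Indag. Math. 25 (2014), 846--871.

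\bibitem{AHLL}
A. Alekseev, B. Hoffman, J. Lane, Y. Li, \emph{Action-angle coordinates on coadjoint orbits and multiplicity free spaces from partial tropicalization}, arXiv:2003.13621.

\bibitem{BFZ}
A. Berenstein, S. Fomin, A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005), 1--52.

\bibitem{BK}
A. Berenstein, D. Kazhdan, \emph{Geometric and unipotent crystals II: From unipotent bicrystals to crystal bases}, Contemp. Math. 433, Amer. Math. Soc., 2007, 13--88.

\bibitem{BZ}
A. Berenstein, A. Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001), 77--128.

\bibitem{BZq}
A. Berenstein, A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005), 405--455.

\bibitem{DN}
K. De Commer, S. Neshveyev, \emph{Quantum flag manifolds as quotients of degenerate quantized universal enveloping algebras}, arXiv:1402.4249.

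\bibitem{FZ}
S. Fomin, A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999), 335--380.

\bibitem{GS}
A. Goncharov, L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem{Jo}
A. Joseph, \emph{Quantum Groups and Their Primitive Ideals}, Springer, 1995.

\bibitem{KZ}
M. Kogan, A. Zelevinsky, \emph{On symplectic leaves and integrable systems in standard complex semisimple Poisson-Lie groups}, Int. Math. Res. Not. (2002), no. 32, 1685--1702.

\bibitem{LW}
J.-H. Lu, A. Weinstein, \emph{Poisson Lie groups, dressing transformations, and Bruhat decompositions}, J. Differential Geom. 31 (1990), 501--526.

\end{thebibliography}
\end{document}
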